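\documentclass{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\mfo}{\mathfrak{o}}
\newcommand{\mfp}{\mathfrak{p}}

\begin{document}

\title[A short proof of the Whittaker dimension formula]{A short proof of the Whittaker dimension formula for Kazhdan-Patterson covering groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short unconditional proof of Zou's formula for the Whittaker dimension of an essentially square integrable representation of a tame Kazhdan-Patterson covering group. The main step is a congruence argument, which extends Casselman's identity between a character and the character of a Jacquet module to certain compact elements. No type theory is used. The same argument proves, in the tame case, the conjecture on Harish-Chandra germ functions on which the original proof depended.
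\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Uniqueness of Whittaker models underlies much of the theory of automorphic $L$-functions. It fails for covering groups, and one of the first local questions about a genuine representation is therefore how many Whittaker functionals it has.

We consider this question for an $n$-fold Kazhdan-Patterson cover $\wt{G_r}$ of $G_r=\GL_r(F)$, where $F$ is a $p$-adic field and $\gcd(n,p)=1$. The metaplectic correspondence of Flicker and Kazhdan \cite{FK} attaches to a genuine irreducible essentially square integrable representation $\wt\pi$ of $\wt{G_r}$ a representation $\pi=L(\rho,[0,m-1])$ of $G_r$, with $\rho$ cuspidal. Let $s$ be the order of the central character of $\rho$ on the $n$-th roots of unity. Zou \cite[Theorem 4.7]{Zou22} found that the Whittaker dimension of $\wt\pi$ is
\[
d_{\wt\pi}=\frac1{d_r}\binom{m/s+n/s-1}{m/s},
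\]
where $d_r$ is an explicit divisor of $n$. His proof assumes a conjecture \cite[Conjecture 4.6]{Zou22} on the germ functions of the representations $Z(\rho,[a,b])$. Our purpose is to prove this formula unconditionally and by elementary means (\emph{cf.} Theorem \ref{thmmain}).

We start as in \cite{Zou22}. The character identity defining the correspondence expresses $d_{\wt\pi}$ through the character of $\pi$ near the diagonal matrices $x$ with $x^n=1$. The scalar $x$ are handled by Rodier's theorem, and the whole difficulty lies in the others. We show that near a non-scalar $x$, the character of $\pi$ on the diagonal torus equals that of a proper Jacquet module (\emph{cf.} Proposition \ref{propkey}). Indeed, the difference of the two characters at $t$ is the trace of $\pi(t)$ on a finite-dimensional space. On this space we write down an operator $A$ with $A\pi(t)=\xi\pi(t)A$, where $\xi$ is a root of unity of prime order $\ell\neq p$. This operator is congruent to the identity modulo $\xi-1$, so it is invertible and the trace vanishes. An induction then gives the contribution of every $x$ (\emph{cf.} Proposition \ref{propgerm}), and the sum of the contributions is a coefficient of $(1-X^s)^{-n/s}$. The conjecture itself, for $\gcd(n,p)=1$, comes out of the same induction (\emph{cf.} Remark \ref{remconj}).

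Section 2 recalls the standard results that we use. The proof occupies Sections 3 and 4.

Let us compare this with earlier work. Whittaker dimensions were computed for theta representations by Kazhdan and Patterson \cite{KP}, who also related them to characters, and for depth zero cuspidal representations by Blondel \cite{Bl}. In \cite[\S4.4]{Zou22} the conjecture is verified when $\rho$ is a character and, by Bushnell-Kutzko theory, when $a=b$. The dimension formula is deduced from the conjecture through Tadi\'c's determinantal formula. Later Zou \cite{Zou25} computed the dimension unconditionally for all discrete series, in terms of simple types; see \cite{GWZ} for an application to wavefront sets. That proof rests on a simple type theory for covers and on the determination of the Gelfand-Graev representation as a module over the associated affine Hecke algebras. It gives this finer structure and also treats the Savin cover, neither of which we address. Our proof needs no types, no affine Hecke algebras and no determinantal formula.

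Several of our tools are borrowed. Proposition \ref{propkey} is an analogue of the theorem of Casselman \cite{Ca77} for contracting elements and of the formula of Curtis \cite{Cu} for finite reductive groups. The projector in its proof comes from Casselman's canonical lifting \cite[\S4.1]{Ca}. Lemma \ref{lemnorm} is the usual construction of $\ell$-integral structures (\emph{cf.} Vign\'eras \cite[II.4]{Vi}). The vanishing of the trace is modelled on the classical fact that characters of projective $\ell$-adic representations of a finite group vanish on $\ell$-singular elements.

\section{Preliminaries}

\subsection{Notation}

Let $F$ be a finite extension of $\mathbb Q_p$, with ring of integers $\mfo$, maximal ideal $\mfp=\varpi\mfo$, residue field $\mathbb F_q$ and normalized absolute value $|\cdot|_F$. We fix $n\geq1$ prime to $p$ such that the group $\mu_n$ of $n$-th roots of unity in $F$ has order $n$. Reduction modulo $\mfp$ is injective on $\mu_n$.

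Representations are smooth and complex. We write $\omega_\pi$ for the central character and $\theta_\pi$ for the Harish-Chandra character of an irreducible representation $\pi$, and we put $\nu=|\det|_F$. For a compact subgroup $H$, we let $e_H=\int_H\pi(h)\,dh$ be the projector onto the $H$-fixed vectors. Haar measures on compact groups have total mass $1$.

Let $T^0$ (resp. $T^1$, resp. $\mu_n^r$) be the group of diagonal matrices in $G_r=\GL_r(F)$ with entries in $\mfo^\times$ (resp. $1+\mfp$, resp. $\mu_n$). An element $t=\diag(t_1,\dots,t_r)$ of $T^0$ is \emph{regular} if the $t_i$ are distinct, and then we put
\[
\Delta(t)=\prod_{i<j}|t_i-t_j|_F.
\]
All limits below are taken over regular $t\in T^0$.

\subsection{Segment representations}\label{secsegment}

Let $\rho$ be an irreducible cuspidal representation of $G_{r_0}$. The normalized parabolic induction $\rho\times\rho\nu\times\dots\times\rho\nu^{m-1}$ has a unique irreducible subrepresentation $Z(\rho,[0,m-1])$ and a unique irreducible quotient $L(\rho,[0,m-1])$. The latter embeds in $\rho\nu^{m-1}\times\dots\times\rho$. We fix one of the two families
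\[
\pi_m=L(\rho,[0,m-1])\quad(m\geq1)\qquad\text{or}\qquad \pi_m=Z(\rho,[0,m-1])\quad(m\geq1).
\]
Only the first is needed for the main theorem.

Let $r=r_0m=r'+r''$ with $r',r''\geq1$, and let $P=MN$ be the block upper triangular parabolic subgroup of $G_r$ with $M=G_{r'}\times G_{r''}$. By \cite[3.4 and 9.5]{Ze}, the unnormalized Jacquet module of $\pi_m$ is
\begin{equation}\label{eqjacquet}
(\pi_m)_N\simeq
\begin{cases}
\pi_{m'}\nu^{a'}\otimes\pi_{m''}\nu^{a''}&\text{if }r'=r_0m',\ r''=r_0m''\text{ with }m',m''\in\mathbb Z,\\
0&\text{if }r_0\nmid r',
\end{cases}
\end{equation}
for certain $a',a''\in\frac12\mathbb Z$.

\subsection{Covering group and metaplectic correspondence}

Fix $c\in\mathbb Z$. Let $\wt{G_r}$ be the Kazhdan-Patterson central extension of $G_r$ by $\mu_n$ with twisting parameter $c$, and let $\bs:G_r\to\wt{G_r}$ be its standard section \cite[\S0.1]{KP}. We put $d_r=\gcd(n,2rc+r-1)$. A representation of $\wt{G_r}$ is \emph{genuine} if $\mu_n$ acts through a fixed faithful character $\epsilon$.

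Flicker and Kazhdan define a map $g\mapsto g^*=u(g)\bs(g)^n$, where $u(g)$ is a sign \cite[\S4]{FK}. On $T^0$, this sign and the cocycle of $\bs$ are products of tame Hilbert symbols of units, hence trivial. So $\bs$ is a homomorphism on $T^0$, and $t^*=\bs(t^n)$ there.

Let $\wt\pi$ be a genuine irreducible essentially square integrable representation of $\wt{G_r}$. Its \emph{metaplectic lift} $\pi=\MC(\wt\pi)$ is the irreducible essentially square integrable representation of $G_r$, with $\omega_\pi$ trivial on $\mu_n$, that is characterized by the character identity of \cite[Theorem 26.1]{FK} (see also \cite[(3.2)]{Zou22}). For $t\in T^0$ with $t^n$ regular, this identity reads
\[
\Delta(t^n)\,\theta_{\wt\pi}(t^*)=\frac1{d_r}\sum_{y\in G_r,\ y^n=t^n}\Delta(y)\,\theta_\pi(y)\,\epsilon(t^*/y^*).
\]
If $t\in T^1$ is regular, then so is $t^n$. Each $y$ in the sum commutes with $t^n$, so $y=xt$ with $x\in\mu_n^r$, and $y^*=t^*$. Thus
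\begin{equation}\label{eqMC}
d_r\,\Delta(t^n)\,\theta_{\wt\pi}(\bs(t^n))=\sum_{x\in\mu_n^r}\Delta(xt)\,\theta_\pi(xt)\qquad(t\in T^1\text{ regular}).
\end{equation}

\subsection{Whittaker dimension and character}

The group $U$ of upper triangular unipotent matrices lifts canonically to $\wt{G_r}$. Let $\psi$ be a generic character of $U$. The \emph{Whittaker dimension} of a genuine irreducible representation $\wt\pi$ is $d_{\wt\pi}=\dim\Hom_U(\wt\pi,\psi)$. Taking $n=1$ defines $d_\pi$ for representations of $G_r$. By \cite{Sh} and \cite[3.5 and 9.7]{Ze},
\begin{equation}\label{eqgeneric}
d_{L(\rho,[0,m-1])}=1\quad(m\geq1),\qquad d_{Z(\rho,[0,m-1])}=0\quad(m\geq2).
\end{equation}

We use the theorem of Rodier \cite{Ro} and M\oe glin-Waldspurger \cite{MW}, extended to covers in \cite[Theorem I.5.3]{KP} and \cite[Theorem 2]{Pa}, in the form
\begin{equation}\label{eqrodier}
\lim_{t\to1}\Delta(t)\,\theta_{\wt\pi}(\bs(t))=r!\,d_{\wt\pi}.
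\end{equation}
This holds for every genuine irreducible $\wt\pi$, the case $n=1$ included. We recall how it follows from the usual statement. By the local character expansion (\cite{Ho}, \cite[Th\'eor\`eme 4.3.2]{Li}), near the identity we have $\theta_{\wt\pi}(\bs(t))=\sum_\beta a_\beta\theta_\beta(t)$. Here $\beta$ runs over the partitions of $r$, and $\theta_\beta$ is the character parabolically induced from the trivial character of the Levi subgroup of type $\beta$. The theorem says that $a_{(1,\dots,1)}=d_{\wt\pi}$. By the formula for induced characters \cite[Theorem 3]{vD}, $\Delta(t)\theta_\beta(t)$ equals $r!$ if $\beta=(1,\dots,1)$. Otherwise it is a sum of non-empty products of factors $|t_i-t_j|_F$, and tends to $0$.

\section{Characters and Jacquet modules at compact elements}

We keep the notation of \S\ref{secsegment}. In particular $r=r_0m=r'+r''$, and $P=MN$ is of type $(r',r'')$. Write $\pi=\pi_m$ and let $V$ be its space.

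\begin{proposition}\label{propkey}
Let $\ell\neq p$ be a prime and let $t\in T^0$ be regular. Assume that for all $i\leq r'<j$, the image of $t_i/t_j$ in $\mathbb F_q^\times$ has order divisible by $\ell$. Then
\[
\theta_\pi(t)=\theta_{\pi_N}(t).
\]
\end{proposition}

An unramified twist of $\rho$ changes neither side, so for the rest of this section we assume $\omega_\rho(\varpi)=1$.

\subsection{An invariant norm}

Extend the $\ell$-adic absolute value of $\mathbb Q$ to an ultrametric absolute value $|\cdot|_\ell$ on $\mathbb C$, for instance through a field isomorphism $\mathbb C\simeq\overline{\mathbb Q}_\ell$. Roots of unity and powers of $p^{1/2}$ have absolute value $1$, while $|\xi-1|_\ell<1$ whenever $\xi^\ell=1$.

\begin{lemma}\label{lemnorm}
The space $V$ has a $G_r$-invariant ultrametric norm $\|\cdot\|$ over $(\mathbb C,|\cdot|_\ell)$.
\end{lemma}

\begin{proof}
Let $\sigma=\rho\otimes\dots\otimes\rho$, an irreducible representation of the Levi subgroup $(G_{r_0})^m$. Its matrix coefficients are locally constant and compactly supported on $(G_{r_0}/\varpi^{\mathbb Z})^m$, so each of them takes finitely many values. By \S\ref{secsegment}, we may realize $V$ as a space of smooth functions $f$ from $G_r$ to the space of $\sigma$, with $G_r$ acting by right translation, such that
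\[
f(hug)=\eta(h)\sigma(h)f(g)
\]
for $h\in(G_{r_0})^m$ and $u$ in the corresponding unipotent radical. Here $\eta$ is a character whose values are powers of $q^{1/2}$. Fix a non-zero vector $v^\vee$ in the contragredient of $\sigma$ and put
\[
\|f\|=\sup_{g\in G_r}|\langle f(g),v^\vee\rangle|_\ell .
\]
This is finite by the Iwasawa decomposition, because $f$ takes finitely many values on $\GL_r(\mfo)$. It is non-zero for $f\neq0$ because $\sigma$ is irreducible. It is clearly ultrametric and invariant.
\end{proof}

Let $H$ be a compact pro-$p$ subgroup of $G_r$ and $\chi$ a smooth character of $H$. Then $\int_H\chi(h)^{-1}\pi(h)v\,dh$ is a finite linear combination of translates of $v$, each coefficient being a root of unity divided by a power of $p$. Hence
\begin{equation}\label{eqaverage}
\Big\|\int_H\chi(h)^{-1}\pi(h)v\,dh\Big\|\leq\|v\|\qquad(v\in V).
\end{equation}

\subsection{Proof of Proposition \ref{propkey}}

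Let $K=1+\mathrm M_r(\mfp^k)$ with $k\geq1$. It is a pro-$p$ group normalized by $t$. It has an Iwahori factorization $K=N_0M_0N_0^-$, whose factors are the intersections of $K$ with $N$, with $M$ and with the unipotent radical opposite to $N$. Characters are locally constant at regular elements, so we may choose $k$ such that
\[
\theta_\pi(t)=\tr(\pi(t)\mid V^K)\quad\text{and}\quad\theta_{\pi_N}(t)=\tr(\pi_N(t)\mid (V_N)^{M_0}).
\]
By Jacquet's lemma (\cite[\S3]{BZ}, \cite[Theorem 3.3.3]{Ca}), the canonical map $V^K\to(V_N)^{M_0}$ is surjective. Let $W$ be its kernel, which is finite-dimensional. We must show that $\tr(\pi(t)\mid W)=0$.

\medskip
\emph{Step 1: a projector onto $W$.} Let $z=\diag(\varpi^{k'}I_{r'},I_{r''})$ with $k'\geq0$, and put $N_1=z^{-1}N_0z\supset N_0$. These groups exhaust $N$ as $k'$ grows, so we may choose $k'$ such that $e_{N_1}W=0$. Since $z^{-1}M_0N_0^-z\subset K$, we have
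\[
e_K\pi(z)v=\pi(z)e_{z^{-1}Kz}v=\pi(z)e_{N_1}v\qquad(v\in V^K).
\]
By \eqref{eqjacquet}, $z$ acts on $V_N$ by a scalar $\lambda$ which is a power of $q^{1/2}$; we take $\lambda=1$ if $V_N=0$. So the endomorphism $e_K\pi(z)$ of $V^K$ vanishes on $W$ and acts by $\lambda$ on $V^K/W$. Therefore
\[
Q=e_K-\lambda^{-1}e_K\pi(z)e_K
\]
is a projector from $V$ onto $W$. It commutes with $\pi(t)$. By \eqref{eqaverage} and $|\lambda|_\ell=1$, it satisfies $\|Qv\|\leq\|v\|$ for all $v\in V$.

\medskip
\emph{Step 2: the action of $t$ on the characters of $N_1/N_0$.} Let $\mathcal X$ be the set of non-trivial characters of the finite abelian group $N_1/N_0$. For $\chi\in\mathcal X$ put
\[
e_\chi=\int_{N_1}\chi(u)^{-1}\pi(u)\,du\quad\text{and}\quad{}^t\chi(u)=\chi(t^{-1}ut),
\]
so that $e_{{}^t\chi}\pi(t)=\pi(t)e_\chi$. A vector $w\in W$ is fixed by $N_0$ and killed by $e_{N_1}$, so $w=\sum_{\chi\in\mathcal X}e_\chi w$. Applying $Q$ gives
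\begin{equation}\label{eqsum}
w=\sum_{\chi\in\mathcal X}Qe_\chi w\qquad(w\in W).
\end{equation}

Let $a$ be an integer prime to $\ell$. The endomorphism $u\mapsto t^aut^{-a}u^{-1}$ of $N_1$ multiplies the $(i,j)$ entry, for $i\leq r'<j$, by $(t_i/t_j)^a-1$. This is a unit by hypothesis. So the endomorphism is surjective, and $t^a$ fixes no element of $\mathcal X$. Thus every orbit of $t$ in $\mathcal X$ has length divisible by $\ell$. Fix $\xi\in\mathbb C^\times$ of order $\ell$. Working orbit by orbit, we may choose a function $b:\mathcal X\to\{1,\xi,\dots,\xi^{\ell-1}\}$ such that $b({}^t\chi)=\xi\,b(\chi)$.

\medskip
\emph{Step 3: the congruence.} Define an endomorphism $A$ of $W$ by
\[
Aw=\sum_{\chi\in\mathcal X}b(\chi)\,Qe_\chi w .
\]
Replacing $\chi$ by ${}^t\chi$ in the sum, we get $A\pi(t)=\xi\,\pi(t)A$ on $W$. For non-zero $w\in W$, \eqref{eqsum} and \eqref{eqaverage} give
\[
\|Aw-w\|=\Big\|\sum_{\chi\in\mathcal X}(b(\chi)-1)\,Qe_\chi w\Big\|\leq|\xi-1|_\ell\,\|w\|<\|w\|.
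\]
So $Aw\neq0$, and $A$ is invertible. Hence $\pi(t)$ and $\xi\pi(t)$ are conjugate endomorphisms of $W$. As $\xi\neq1$, their trace is $0$. \qed

\section{Calculation of the Whittaker dimension}

\subsection{Values of the germ function}

For $x\in\mu_n^r$ and $\zeta\in\mu_n$, let $r_\zeta(x)$ be the number of diagonal entries of $x$ equal to $\zeta$. For an irreducible representation $\pi$ of $G_r$ we put
\begin{equation}\label{eqdefc}
c_\pi(x)=\frac1{\prod_{\zeta\in\mu_n}r_\zeta(x)!}\,\lim_{t\to x}\Delta(t)\,\theta_\pi(t).
\end{equation}
This is the value at $x$ of the Harish-Chandra germ function of $\pi$ (\emph{cf.} \cite[Proposition 4.5.1]{BP}). We use only the definition \eqref{eqdefc}; for $\pi=\pi_m$, the next proof also shows that the limit exists. We make the convention $d_{\pi_0}=1$.

\begin{proposition}\label{propgerm}
Let $r=r_0m$, let $x\in\mu_n^r$ and put $m_\zeta=r_\zeta(x)/r_0$. Then
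\[
c_{\pi_m}(x)=
\begin{cases}
\prod_{\zeta\in\mu_n}\omega_\rho(\zeta)^{m_\zeta}\,d_{\pi_{m_\zeta}}&\text{if every $m_\zeta$ is an integer},\\
0&\text{otherwise}.
\end{cases}
\]
\end{proposition}

\begin{proof}
We argue by induction on the number of distinct eigenvalues of $x$. If $x=\zeta I_r$, the claim follows from $\theta_{\pi_m}(\zeta t)=\omega_\rho(\zeta)^m\theta_{\pi_m}(t)$ and the linear case of \eqref{eqrodier}.

Suppose that $x=\diag(x_1,\dots,x_r)$ is not scalar, and choose a prime $\ell$ dividing the order of some $x_j/x_1$. Then $\ell$ divides $n$, so $\ell\neq p$. Both sides of the formula are invariant under permutation of the entries of $x$. So we may assume that the indices $i$ for which $x_i/x_1$ has order prime to $\ell$ are $1,\dots,r'$, where $1\leq r'<r$. Then $x_i/x_j$ has order divisible by $\ell$ for all $i\leq r'<j$, and so does its image in $\mathbb F_q^\times$. In particular, if we write $x=\diag(x',x'')$ with $x'\in G_{r'}$, then $x'$ and $x''$ have no common eigenvalue.

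Every regular $t=\diag(t',t'')\in xT^1$ satisfies $\Delta(t)=\Delta(t')\Delta(t'')$ and the hypothesis of Proposition \ref{propkey}. We combine that proposition with \eqref{eqjacquet}. If $r_0\nmid r'$, we get $\theta_{\pi_m}(t)=0$. This agrees with the claim, since $r'$ is a sum of some of the $r_\zeta(x)$. Otherwise $r'=r_0m'$ and $r-r'=r_0m''$, and we get
\[
\Delta(t)\theta_{\pi_m}(t)=\Delta(t')\theta_{\pi_{m'}}(t')\cdot\Delta(t'')\theta_{\pi_{m''}}(t'').
\]
Hence $c_{\pi_m}(x)=c_{\pi_{m'}}(x')\,c_{\pi_{m''}}(x'')$, and the induction hypothesis applies to $x'$ and $x''$.
\end{proof}

\begin{remark}\label{remconj}
Take $\pi_m=Z(\rho,[0,m-1])$. By \eqref{eqgeneric}, $c_{\pi_m}(x)$ vanishes unless $x$ has exactly $m$ distinct eigenvalues $\zeta_1,\dots,\zeta_m$, each of multiplicity $r_0$, and then it equals $\prod_{i=1}^m\omega_\rho(\zeta_i)$. Since $Z(\rho,[a,b])=Z(\rho\nu^a,[0,b-a])$, this proves \cite[Conjecture 4.6]{Zou22} when $\gcd(n,p)=1$, which is the case used in \cite[Theorem 4.7]{Zou22}. We make no claim about the conjecture when $p$ divides $n$.
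\end{remark}

\subsection{The dimension formula}

\begin{theorem}\label{thmmain}
Assume $\gcd(n,p)=1$. Let $\wt\pi$ be a genuine irreducible essentially square integrable representation of $\wt{G_r}$. Write $\MC(\wt\pi)=L(\rho,[0,m-1])$, where $r=r_0m$ and $\rho$ is an irreducible cuspidal representation of $G_{r_0}$. Let $s$ be the order of $\omega_\rho|_{\mu_n}$. Then $s$ divides $m$, and
\[
d_{\wt\pi}=\frac1{d_r}\binom{m/s+n/s-1}{m/s}.
\]
\end{theorem}

\begin{proof}
Put $\pi=\MC(\wt\pi)$. On $\mu_n$ we have $\omega_\rho^m=\omega_\pi=1$, so $s$ divides $m$. Let $t\to1$ in \eqref{eqMC}. By \eqref{eqrodier} and \eqref{eqdefc},
\[
d_r\,d_{\wt\pi}=\sum_{x\in\mu_n^r}\frac{\prod_\zeta r_\zeta(x)!}{r!}\,c_\pi(x).
\]
Exactly $r!/\prod_\zeta r_\zeta!$ elements $x$ have given multiplicities $(r_\zeta)_{\zeta\in\mu_n}$. So Proposition \ref{propgerm} and \eqref{eqgeneric} give
\[
d_r\,d_{\wt\pi}=\sum_{(m_\zeta)}\ \prod_{\zeta\in\mu_n}\omega_\rho(\zeta)^{m_\zeta},
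\]
where $(m_\zeta)_{\zeta\in\mu_n}$ runs over the families of non-negative integers with sum $m$. On $\mu_n$, the character $\omega_\rho$ takes each $s$-th root of unity as a value exactly $n/s$ times. So the last sum is the coefficient of $X^m$ in
\[
\prod_{\zeta\in\mu_n}\frac1{1-\omega_\rho(\zeta)X}=\frac1{(1-X^s)^{n/s}}=\sum_{k\geq0}\binom{k+n/s-1}{k}X^{sk}.\qedhere
\]
\end{proof}

\end{document}
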